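\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\WD}{WD}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kaz}{Kaz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sim}{sim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\newcommand{\calo}{\mathcal{O}}
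\newcommand{\calp}{\mathfrak{p}}
\newcommand{\fH}{\mathscr{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\abs}{\lvert\,\cdot\,\rvert}

\begin{document}
\title[The correspondence for $\GSp_4$ over local function fields]
{A short proof of the local Langlands correspondence for $\GSp_4$ over local function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ganapathy's local Langlands correspondence for $\GSp_4$ over a local field of characteristic $p>2$. One application of the Iwasawa decomposition replaces the presentation of the Hecke algebra and all the computations based on it.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

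Let $F$ be a non-archimedean local field. Local class field theory identifies the characters of $\GL_1(F)$ with those of the Weil group $W_F$. The local Langlands correspondence (LLC) is the expected extension to a split reductive group: its irreducible representations should fall into finite packets, indexed by homomorphisms from $\WD_F=W_F\times\SL_2(\C)$ to the dual group. For general linear groups this was proved in \cite{LRS93,HT01,Hen00}. For $\GSp_4$ it was proved in characteristic $0$ by Gan and Takeda \cite{GT11}, and Ganapathy \cite{Gan15} deduced the case of characteristic $p>2$. In this article we give a short proof of her theorem, in its full form (Theorem \ref{main}).

Like \cite{Gan15}, we start from the Deligne--Kazhdan correspondence, which consists of three facts.
\begin{enumerate}[(a)]
\item If $F$ has characteristic $p$, each quotient $\calo/\calp^n$ of its ring of integers is also a quotient of the ring of integers of a $p$-adic field $F_n$.
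\item Parameters of bounded depth are the same for $F$ and $F_n$ when $n$ is large \cite{Del84}.
\item The Hecke algebra of a split group with respect to a given principal congruence subgroup is the same for $F$ and $F_n$ when $n$ is large \cite{Kaz86}.
\end{enumerate}
So there is an evident candidate for the LLC over $F$. If $\Pi(\cdot)_m$ and $\Phi(\cdot)_m$ denote the irreducible representations and the parameters of $\GSp_4$ of depth at most $m$, it is the dotted arrow in
\begin{equation}\label{square}
\vcenter{\xymatrix@C=70pt{
\Pi(F)_m\ar@{.>}[r]\ar[d]_{\text{Kazhdan}}&\Phi(F)_m\ar[d]^{\text{Deligne}}\\
\Pi(F_n)_m\ar[r]^{\text{Gan--Takeda}}&\Phi(F_n)_m.}}
\end{equation}
The difficulty is to show that the left arrow preserves Langlands--Shahidi factors and Plancherel measures. These are defined through Whittaker models and parabolic induction, about which (c) says nothing.

Ganapathy overcomes this by extending work of Howe \cite{How85} and Lemaire \cite{Lem01} on general linear groups. She finds generators and relations for the Hecke algebra of a congruence subgroup of an Iwahori subgroup, obtains from them a variant of (c), and computes case by case how each generator acts on Whittaker functions and on induced representations \cite[\S\S3--4]{Gan15}. The same method underlies the work \cite{GV17} on classical groups, and the presentation has recently been extended to all reductive groups \cite{Gan26}.

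Our observation is that the action of the generators never has to be computed. Let $K$ be the principal congruence subgroup of level $r$ in a split group $G$. A $K$-invariant Whittaker function, or a $K$-invariant vector of an induced representation, is determined by its values at the points $\lambda(\pi)k$. Here $\pi$ is a uniformizer, $\lambda$ is a cocharacter and $k\in G(\calo/\calp^r)$. These coordinates are the same for $F$ and $F_n$. The Hecke algebra is finitely generated, so its action in these coordinates is governed by finitely many Iwasawa decompositions in $G(F)$. Whatever they are, they persist in $G(F_n)$, modulo the congruence subgroup, once $n$ is large.

This is proved in Section \ref{Iwasawa}. In Section \ref{Properties} we deduce that Kazhdan's original isomorphism respects Whittaker models and parabolic induction. Supercuspidality, square integrability and temperedness then follow by adjunction. Section \ref{LC} treats local coefficients and Plancherel measures together. It needs no hypothesis on the conductor of the additive character or on the values of Whittaker functions at the identity, so the uniformity required in \eqref{square} is automatic. Sections \ref{GL2} and \ref{LS} apply this to the twisting representations and to the twisted factors. Section \ref{GSp4} proves the theorem, with a direct argument for uniqueness. We use no result of \cite{Gan15}. We also do not recover its explicit estimates for how close the fields must be, such as its proof of Kazhdan's conjecture; the LLC does not require them.

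Several ideas are borrowed. The use of finite generation to obtain uniform statements is Kazhdan's, and was applied to spherical varieties in \cite{AAG12}. Our convergent sequences are an elementary form of Li-Huerta's family of close fields \cite{LH24}. Whittaker functions were matched through their values on double cosets in \cite{Lem01}. For general linear groups and their inner forms, parabolic induction over close fields is also treated in \cite{BHLS10,ABPS16b}. From \cite{Gan15} we take the overall plan, the test function of Section \ref{LC}, the argument of Section \ref{GL2}, and the proof of Proposition \ref{depth}; she credits J.-K.~Yu and W.~T.~Gan with parts of the last two. Lemma \ref{unique} is modelled on \cite[Theorem 10.1]{GT11}.

\section{The Deligne--Kazhdan correspondence}

\subsection{Notation}
From now on $F=\mathbb F_q((\pi))$, with ring of integers $\calo$ and maximal ideal $\calp$. Its characteristic $p$ is arbitrary until Section \ref{GSp4}. Let $F_n$ be obtained from the unramified extension of $\mathbb Q_p$ with residue field $\mathbb F_q$ by adjoining $\pi_n=p^{1/n}$. Objects attached to $F_n$ carry a subscript $n$. We identify
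\[\calo_n/\calp_n^j=\calo/\calp^j\qquad(j\le n)\]
by sending $\pi_n$ to $\pi$. This also identifies $F_n^\times/(1+\calp_n^j)$ with $F^\times/(1+\calp^j)$ for $1\le j\le n$.

Let $\psi$ be a non-trivial character of $F$, and let $\calp^e$ be the largest fractional ideal in its kernel. Choose a character $\psi_n$ of $F_n$ such that
\begin{equation}\label{psi}
\psi_n(\pi_n^{e-j}z_n)=\psi(\pi^{e-j}z)\quad\text{if $j\le n$ and $z_n\in\calo_n$, $z\in\calo$ agree in }\calo/\calp^j.
\end{equation}
The case $j=n$ prescribes a character of $\calp_n^{e-n}$ and implies the other cases, so $\psi_n$ exists.

Let $G$ be a pinned split connected reductive group over $\Z$, with Borel subgroup $TU$ and simple roots $\Delta$. Put $X=X_*(T)$ and $\pi^\lambda=\lambda(\pi)$ for $\lambda\in X$. The pinning gives homomorphisms $x_\alpha:U\to\bG_a$ for $\alpha\in\Delta$, and the generic character $\chi(u)=\prod_{\alpha\in\Delta}\psi(x_\alpha(u))$ of $U(F)$. Unipotent radicals carry the product of the $\psi$-self-dual measures on their root groups. Representations are smooth and complex. We write $i_P$ for normalized parabolic induction and $\omega_V$ for the central character of $V$.

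Fix a level $r\ge2$. For $n\ge r$, both $G(\calo)$ and $G(\calo_n)$ surject onto the finite group
\[\Gb=G(\calo/\calp^r).\]
Let $K$ and $K_n$ be the kernels. For a subgroup $H$ of $G$ put $K_H=K\cap H(F)$. \emph{In statements about representations, ``for $n$ large'' refers to a bound that may depend on $F$, $\psi$, $r$ and the groups involved, but not on the representations.}

The depth of a representation $V$ of finite length is the least $d\ge0$ such that $V$ has a non-zero vector fixed by some Moy--Prasad subgroup $G_{x,d+}$ \cite{MP96}. The depth of a parameter is the least $d\ge 0$ such that it is trivial on the ramification groups $I_F^{d'}$ (upper numbering) for all $d'>d$.

\subsection{Deligne's theory}

\begin{theorem}[{\cite[\S\S3.5--3.7]{Del84}}]\label{Deligne}
There is an isomorphism $W_F/I_F^n\cong W_{F_n}/I_{F_n}^n$ that respects the ramification filtrations and induces, by class field theory, the identification of multiplicative groups above. Write $\phi\mapsto\phi_n$ for the resulting bijection on parameters of depth less than $n$. For linear representations $\phi$,
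\[L(s,\phi)=L(s,\phi_n),\qquad\epsilon(s,\phi,\psi)=\epsilon(s,\phi_n,\psi_n).\]
\end{theorem}

The same equality then holds for $\gamma(s,\phi,\psi)=\epsilon(s,\phi,\psi)L(1-s,\phi^\vee)/L(s,\phi)$.

\subsection{Kazhdan's theory}
Let $\fH$ be the convolution algebra of compactly supported $K$-bi-invariant measures on $G(F)$. Let $[g]\in\fH$ be the probability measure supported on $KgK$. Let $\fR(G)$ be the category of representations of $G(F)$ generated by their $K$-fixed vectors. We recall two results of Bernstein \cite[\S3]{Ber84}.
\begin{itemize}
\item The category $\fR(G)$ is the sum of the Bernstein components whose supercuspidal supports $(M,\rho)$, with $M$ standard, satisfy $\rho^{K_M}\neq0$. These categories are therefore stable under subquotients, parabolic induction and Jacquet functors. The functor $V\mapsto V^K$ is an equivalence from $\fR(G)$ to $\fH$-modules.
\item The algebra $\fH$ is finitely generated.
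\end{itemize}
By the Cartan decomposition, $\fH$ is spanned by the elements $[a\pi^\lambda b]=[a][\pi^\lambda][b]$ with $a,b\in\Gb$ and $\lambda\in X$. Hence
\begin{equation}\label{gens}
\text{$\fH$ is generated by $\Gb$ and finitely many elements $[\pi^\nu]$, $\nu\in X$.}
\end{equation}

\begin{theorem}[{\cite[Theorem A]{Kaz86}}]
For $n$ large there is an isomorphism of algebras $\Kaz_n:\fH\to\fH_n$ with $\Kaz_n[a\pi^\lambda b]=[a\pi_n^\lambda b]$ for all $a,b\in\Gb$ and $\lambda\in X$.
\end{theorem}

Kazhdan uses characteristic functions instead of probability measures. This makes no difference, because the number of cosets in $K\pi^\lambda K/K$ depends only on $q$ and $\lambda$.

We identify $\fH$ with $\fH_n$. To $V\in\fR(G)$ there corresponds a representation $V_n\in\fR_n(G)$ of $G(F_n)$ with $V_n^{K_n}=V^K$ as $\fH$-modules. We call the equivalence $V\mapsto V_n$ the \emph{transfer}.

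\begin{lemma}\label{formal}
Transfer commutes with contragredients, external tensor products and isomorphisms of pairs $(G,T)$ over $\Z$. It respects the character by which a central $\bG_m$ acts, and twists by characters of $F^\times/(1+\calp^r)$ along a homomorphism $G\to\bG_m$. It gives a depth-preserving bijection on irreducible representations of depth at most $r-2$.
\end{lemma}

\begin{proof}
The first two assertions are read off from the formula for $\Kaz_n$. In the definition of depth we may take $x$ in the closed standard alcove, where $|\alpha(x)|\le1$ for every root $\alpha$. The group $G_{x,d+}$ is generated by the congruence subgroup of $T$ of level $\lfloor d\rfloor+1$ and the subgroups of level $\lfloor d-\alpha(x)\rfloor+1$ in the root groups. For $0\le d\le r-2$ these levels lie between $0$ and $r$. So $K\subset G_{x,d+}\subset G(\calo)$, and the image of $G_{x,d+}$ in $\Gb$ is the same over $F$ and $F_n$.
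\end{proof}

\section{The Hecke algebra in Iwasawa coordinates}\label{Iwasawa}

Let $z_n\in F_n$ and $z\in F$. We write $z_n\to z$ if there is an integer $c$ such that $\pi^cz$ and all the $\pi_n^cz_n$ are integral and, for each $j$, they agree in $\calo/\calp^j$ for all but finitely many $n$. Any larger $c$ then works too, so limits are compatible with sums and products. For points of an affine scheme of finite type over $\Z$ we define convergence by coordinates. It is preserved by every morphism over $\Z$, for example by multiplication and inversion in $G$. Note that $\pi_n^\lambda\to\pi^\lambda$.

\begin{lemma}\label{limits}\leavevmode
\begin{enumerate}[\rm(a)]
\item Every element of $G(\calo)$ is a limit of elements of $G(\calo_n)$, and every element of $U(F)$ is a limit of elements of $U(F_n)$.
\item If $g_n\to g$ and $h_n\to g$, then $g_nK_n=h_nK_n$ for $n$ large.
\item If $g_n\to g$, then $\Kaz_n[g]=[g_n]$ for $n$ large.
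\item Let $z_n\to z$ and $j_0\in\Z$. For $n$ large, $\psi_n(\pi_n^jz_n)=\psi(\pi^jz)$ for all $j\ge j_0$ simultaneously.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $G$ is smooth, we can reduce modulo $\calp^n$ and lift to $G(\calo_n)$. The scheme $U$ is an affine space, so there we approximate each coordinate.

(b) We have $g_n^{-1}h_n\to1$, so $g_n^{-1}h_n\in K_n$ for $n$ large.

(c) Write $g=a\pi^\lambda b$ with $a,b\in G(\calo)$, and choose $a_n\to a$, $b_n\to b$ as in (a). By (b), $[g_n]=[a_n\pi_n^\lambda b_n]$ for $n$ large.

(d) For each single $j$ this follows from \eqref{psi}. For $j\ge c+e$, with $c$ as above, both sides equal $1$ for every $n$.
\end{proof}

The algebra $\fH$ acts by right translation on right $K$-invariant functions on $G(F)$ with values in any complex vector space. The next proposition is all that we need to know about this action.

\begin{proposition}\label{key}
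Let $\nu\in X$ and $k\in\Gb$. There are triples $(u_i,\mu_i,k_i)\in U(F)\times X\times\Gb$, for $1\le i\le l$, and sequences $u_{i,n}\to u_i$ in $U$ with the following property. For every right $K$-invariant function $f$ on $G(F)$ and every $\lambda\in X$,
\begin{equation}\label{formula}
([\pi^\nu]f)(\pi^\lambda k)=\frac1l\sum_{i=1}^l f(\pi^\lambda u_i\pi^{\mu_i}k_i).
\end{equation}
For $n$ large the same formula, with $\pi_n$ and $u_{i,n}$ in place of $\pi$ and $u_i$, holds for all right $K_n$-invariant functions on $G(F_n)$ and all $\lambda\in X$.
\end{proposition}

\begin{proof}
Choose $j\ge r$ with $j\ge r+|\langle\alpha,\nu\rangle|$ for all roots $\alpha$. By the Iwahori factorization, conjugation by $\pi^{-\nu}$ carries the congruence subgroup of level $j$ into $K$. The left side of \eqref{formula} is therefore the mean of the values $f(\pi^\lambda y_i\pi^\nu)$, where $y_1,\dots,y_l\in G(\calo)$ represent the fibre of $G(\calo/\calp^j)\to\Gb$ over $k$. The same is true over $F_n$. Choose Iwasawa decompositions
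\[y_i\pi^\nu=u_i\pi^{\mu_i}k_i,\qquad u_i\in U(F),\quad\mu_i\in X,\quad k_i\in G(\calo).\]
This gives \eqref{formula}. Now choose $y_{i,n}\to y_i$, $u_{i,n}\to u_i$ and $k_{i,n}\to k_i$ by Lemma \ref{limits}(a). For $n$ large, the $y_{i,n}$ represent the same fibre, $k_{i,n}$ and $k_i$ agree in $\Gb$, and Lemma \ref{limits}(b) gives
\[y_{i,n}\pi_n^\nu K_n=u_{i,n}\pi_n^{\mu_i}k_{i,n}K_n.\qedhere\]
\end{proof}

\section{Representations over close local fields}\label{Properties}

\subsection{Genericity}
Let $\cW=(\Ind_{U(F)}^{G(F)}\chi)^K$ be the space of $K$-invariant Whittaker functions.

\begin{proposition}\label{Whittaker}
For $n$ large there is an isomorphism of $\fH$-modules $\cW\to\cW_n$, $W\mapsto W_n$, such that
\[W_n(\pi_n^\lambda k)=W(\pi^\lambda k)\qquad(\lambda\in X,\ k\in\Gb).\]
In particular, an irreducible $V\in\fR(G)$ is $\chi$-generic if and only if $V_n$ is $\chi_n$-generic.
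\end{proposition}

\begin{proof}
The group $G(F)$ is the disjoint union of the sets $U(F)\pi^\lambda G(\calo)$. Putting $W(\lambda,k)=W(\pi^\lambda k)$ thus identifies $\cW$ with the space of functions on $X\times\Gb$ that satisfy
\[W(\lambda,uk)=W(\lambda,k)\prod_{\alpha\in\Delta}\psi\big(\pi^{\langle\alpha,\lambda\rangle}x_\alpha(u)\big)\qquad(u\in U(\calo)).\]
Taking $u\in K_U$, we see that
\begin{equation}\label{support}
W(\lambda,k)=0\quad\text{unless $\langle\alpha,\lambda\rangle\ge e-r$ for all $\alpha\in\Delta$.}
\end{equation}
For the remaining $\lambda$ the product is a character of $U(\calo/\calp^r)$, and by \eqref{psi} it is the same character over $F_n$. So $\cW$ and $\cW_n$ are the same space of functions on $X\times\Gb$, with the same action of $\Gb$.

By \eqref{gens} it remains to compare \eqref{formula} over the two fields for finitely many pairs $(\nu,k)$. Its $i$-th term is
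\[W(\lambda+\mu_i,k_i)\prod_{\alpha\in\Delta}\psi\big(\pi^{\langle\alpha,\lambda\rangle}x_\alpha(u_i)\big).\]
By \eqref{support}, this vanishes over both fields unless $\langle\alpha,\lambda\rangle\ge e-r-\langle\alpha,\mu_i\rangle$ for all $\alpha\in\Delta$. By Lemma \ref{limits}(d), for $n$ large the products agree for all such $\lambda$.

The last assertion follows because $\Hom_{G(F)}(V,\Ind\chi)=\Hom_\fH(V^K,\cW)$.
\end{proof}

\subsection{Parabolic induction}
Let $P=MN$ be a standard parabolic subgroup and let $\rho\in\fR(M)$. Restriction to $G(\calo)$ identifies $(i_P\rho)^K$ with
\begin{equation}\label{model}
\big\{f:\Gb\to\rho^{K_M}\ \big|\ f(bk)=\rho(b)f(k)\text{ for }b\in P(\calo/\calp^r)\big\},
\end{equation}
where $P$ acts through $M$. The same space describes $(i_P\rho_n)^{K_n}$.

\begin{proposition}\label{induction}
For $n$ large this identification is $\fH$-linear for every $\rho\in\fR(M)$. Hence $(i_P\rho)_n\cong i_P(\rho_n)$, naturally in $\rho$.
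\end{proposition}

\begin{proof}
The two actions of $\Gb$ agree. For the remaining generators use \eqref{formula} with $\lambda=0$. Let $m_i\in M(F)$ be the image of $u_i\pi^{\mu_i}\in P(F)$. The left side of \eqref{formula} and the vectors $f(k_i)$ are fixed by $K_M$, so averaging over $K_M$ gives
\[([\pi^\nu]f)(k)=\frac1l\sum_{i=1}^l\delta_P^{1/2}(\pi^{\mu_i})\,[m_i]\,f(k_i),\]
where $[m_i]$ lies in the Hecke algebra of $M$. Over $F_n$ we get the same formula with elements $m_{i,n}\to m_i$. These do not depend on $\rho$, and Lemma \ref{limits}(c) for $M$ finishes the proof.
\end{proof}

\subsection{Square integrability}

\begin{corollary}\label{Casselman}
For $n$ large, an irreducible $V\in\fR(G)$ is supercuspidal, (essentially) square integrable, or (essentially) tempered if and only if $V_n$ has the same property.
\end{corollary}

\begin{proof}
Transfer is an equivalence that commutes with each $i_P$. So it commutes with their left adjoints, the Jacquet functors. Supercuspidality is the vanishing of the proper Jacquet modules. By Casselman's criteria \cite[III.1.1, III.2.2]{Wal03}, the other properties depend only on the absolute values of the central exponents of the Jacquet modules. These are read off from the eigenvalues of the operators $[\pi^\lambda]$, with $\lambda$ central in $M$, on the $K_M$-fixed vectors.
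\end{proof}

\section{Local coefficients and Plancherel measures over close local fields}\label{LC}

\subsection{Definitions}
Let $P=MN$ be a maximal standard parabolic subgroup. Let $w\in G(\Z)$ represent $w_Gw_M$, the product of the longest elements of the Weyl groups of $G$ and $M$. We take $w$ compatible with $\chi$, meaning that $\chi(wuw^{-1})=\chi(u)$ on $U\cap M$; the representative given by the pinning has this property over every field. Then $M'=wMw^{-1}$ is the Levi factor of a standard parabolic subgroup $P'=M'N'$, and $w^{-1}N'w$ is opposite to $N$.

Fix an element of $X^*(M)\otimes\mathbb R$ that does not come from $G$, and let $\eta$ be the associated positive unramified character of $M(F)$. For an irreducible $\rho\in\fR(M)$ put $\rho_s=\rho\otimes\eta^s$. The intertwining operator
\[A:i_P\rho_s\to i_{P'}(w\rho_s),\qquad Af(g)=\int_{N'(F)}f(w^{-1}yg)\,dy,\]
converges in a half-plane and is meromorphic in $s$. For $s$ outside a discrete set, the space of homomorphisms between these two representations is a line \cite[IV.1]{Wal03}. Let $A'$ be the operator attached in the same way to $(P',w^{-1},w\rho_s)$. The \emph{Plancherel measure} is defined by
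\begin{equation}\label{mu}
A'A=\mu(s,\rho,\psi)^{-1}.
\end{equation}
This is the normalization of \cite{GT11}. The one in \cite[\S6]{Gan15} differs from it by a positive constant that is the same for $F$ and $F_n$.

Suppose that $\rho$ is generic, with Whittaker model $v\mapsto W_v$, and put $\ell(v)=W_v(1)$. The Jacquet integral
\[J:i_P\rho_s\to\Ind\chi,\qquad Jf(g)=\int_{N'(F)}\ell\big(f(w^{-1}yg)\big)\chi(y)^{-1}\,dy,\]
is defined for all $s$ as a limit over large compact subgroups. The space of homomorphisms $i_P\rho_s\to\Ind\chi$ is again a line \cite{Rod73,CS80}. Let $J'$ be the Jacquet integral for $(P',w\rho_s)$, formed with the same $\ell$ and a compatible representative in $G(\Z)$ of $w_Gw_{M'}$. The \emph{local coefficient} \cite{Sha81,Lom09} is the meromorphic function defined by
\begin{equation}\label{C}
J=C(s,\rho,\psi)\,J'A.
\end{equation}

\subsection{The comparison}

\begin{theorem}\label{coefficients}
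For $n$ large and every irreducible $\rho\in\fR(M)$ we have $\mu(s,\rho,\psi)=\mu(s,\rho_n,\psi_n)$. If $\rho$ is generic, then also $C(s,\rho,\psi)=C(s,\rho_n,\psi_n)$.
\end{theorem}

\begin{proof}
We may omit a discrete set of values of $s$. If $\rho$ is generic, give $\rho_n$ the Whittaker model supplied by Proposition \ref{Whittaker} for $M$. The resulting models of $w\rho$ and $w\rho_n$ then correspond as well, since conjugation by $w$ respects the coordinates $(\lambda,k)$.

Restrict $A_n$ and $J_n$ to $K_n$-fixed vectors. By Lemma \ref{formal} and Propositions \ref{Whittaker} and \ref{induction}, they become $\fH$-linear maps with the same sources and targets as the restrictions of $A$ and $J$. Both spaces of such maps are lines. To prove $A_n=A$ and $J_n=J$, it is therefore enough to find one common non-zero value in each case.

For $0\ne v\in\rho^{K_M}$, let $f_v\in(i_P\rho_s)^K$ be the function supported on $P(F)w^{-1}K$ with $f_v(w^{-1})=v$. In the model \eqref{model} it is the same function over both fields. By the Iwahori factorization of $K$, for $y\in N'(F)$ the value $f_v(w^{-1}y)$ is $v$ if $y\in K_{N'}$ and $0$ otherwise. Hence
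\[Af_v(1)=\vol(K_{N'})\,v.\]
This is non-zero and is the same over both fields, so $A_n=A$.

Next let $t=\pi^\lambda$. Suppose that $\langle\beta,\lambda\rangle\ge e-r$, where $\beta$ is the simple root in $N'$. Then $\chi$ is trivial on $tK_{N'}t^{-1}$, and the substitution $y\mapsto tyt^{-1}$ gives
\[Jf_v(t)=\vol(K_{N'})\,\delta_{P'}^{1/2}(t)\,\eta^s(w^{-1}tw)\,W_v(w^{-1}tw).\]
This too is the same over both fields. By the Iwasawa decomposition of $M(F)$, and because $M(\calo)$ preserves $\rho^{K_M}$, there are $v$ and $\lambda$ with $W_v(w^{-1}\pi^\lambda w)\ne0$. Adding to $\lambda$ a central cocharacter of $M'$ multiplies this value by a non-zero scalar, and in this way we can arrange $\langle\beta,\lambda\rangle\ge e-r$. So $J_n=J$.

The same argument gives $A'_n=A'$ and $J'_n=J'$. Since $J$ is non-zero on $K$-fixed vectors, the theorem follows from \eqref{mu} and \eqref{C}.
\end{proof}

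\section{The local Langlands correspondence for $\GL_2$ over close local fields}\label{GL2}

Write $\tau\mapsto\phi_\tau$ for the LLC for $\GL_d$ \cite{LRS93,HT01,Hen00}. It is a bijection that matches central characters with determinants, Rankin--Selberg factors with Artin factors, and supercuspidal representations with irreducible representations of the Weil group. It preserves depth, and so does its extension to inner forms \cite{ABPS16a}. Let $S_k$ be the irreducible representation of $\SL_2(\C)$ of dimension $k$. For an irreducible representation $\xi$ of $W_F$, the Artin conductor of $\xi\otimes S_k$ is given by \cite[\S2.3]{ABPS16a}
\begin{equation}\label{conductor}
a(\xi\otimes S_k)=\begin{cases}k-1&\text{if $\xi$ is unramified,}\\ k\,(\dim\xi)(1+\depth\xi)&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{converse}
Let $\phi,\phi'$ be irreducible representations of $W_F$ of dimension $d\in\{2,4\}$, with $\det\phi=\det\phi'$ and $\depth\phi\le m$. Suppose that
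\begin{equation}\label{twists}
\gamma(s,\phi\otimes\xi,\psi)=\gamma(s,\phi'\otimes\xi,\psi)
\end{equation}
for all irreducible representations $\xi$ of $W_F$ with $\dim\xi\le d/2$ and $\depth\xi\le2m$. Then $\phi\cong\phi'$.
\end{lemma}

\begin{proof}
For $\dim\xi<d$ the $L$-factors are trivial, so \eqref{twists} is an equality of $\epsilon$-factors. Taking $\xi=1$ shows that $\phi$ and $\phi'$ have the same conductor, and hence the same depth. By Theorem \ref{Deligne} we may replace $F$ by a $p$-adic field. If $\xi$ is irreducible and its depth exceeds twice the depths of $\phi$ and $\phi'$, then \cite[Th\'eor\`eme 4.6]{DH81} provides a non-zero element $z$ of the field with
\[\epsilon(s,\phi\otimes\xi,\psi)/\epsilon(s,\phi'\otimes\xi,\psi)=\det\phi(z)/\det\phi'(z)=1.\]
So \eqref{twists} holds with no restriction on the depth of $\xi$. Now apply the local converse theorem: a supercuspidal representation of $\GL_d$ is determined by its central character and its $\gamma$-factors against the supercuspidal representations of $\GL_t$, $t\le d/2$ (see \cite{Hen93} for $d=2$ and \cite{Che06} for $d=4$).
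\end{proof}

\begin{proposition}\label{GL2close}
Let $t\le2$ and $r\ge2m+2$. For $n$ large, $\phi_{\tau_n}=(\phi_\tau)_n$ for every irreducible representation $\tau$ of $\GL_t(F)$ of depth at most $m$.
\end{proposition}

\begin{proof}
The case $t=1$ is part of Theorem \ref{Deligne}. Let $t=2$, and suppose first that the supercuspidal support of $\tau$ is a pair of characters $\{\xi_1,\xi_2\}$. If $\tau$ is essentially square integrable, this pair is $\{\xi\abs^{\pm1/2}\}$ and $\phi_\tau=\xi\otimes S_2$. Otherwise $\phi_\tau=\xi_1\oplus\xi_2$. Transfer preserves this description by Proposition \ref{induction} and Corollary \ref{Casselman}.

If $\tau$ is supercuspidal, so is $\tau_n$. Define $\phi'$ by $\phi'_n=\phi_{\tau_n}$. It is irreducible, and $\det\phi'=\omega_\tau$ by Lemma \ref{formal}. For a character $\xi$, the factor $\gamma(s,\tau\times\xi,\psi)$ is a local coefficient for $\GL_2\times\GL_1\subset\GL_3$, up to a sign determined by the central characters \cite{Sha84,HL13}. So for $\depth\xi\le2m$, Theorems \ref{coefficients} and \ref{Deligne} give
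\[\gamma(s,\phi_\tau\otimes\xi,\psi)=\gamma(s,\tau\times\xi,\psi)=\gamma(s,\tau_n\times\xi_n,\psi_n)=\gamma(s,\phi'\otimes\xi,\psi).\]
By Lemma \ref{converse}, $\phi'\cong\phi_\tau$.
\end{proof}

\section{The Langlands--Shahidi factors for $\GSpin_5\times\GL_t$, $t\le2$}\label{LS}

Identify $\GSp_4$ with $\GSpin_5$. For $b\le2$, regard $\GSpin_{2b+1}\times\GL_t$ as a maximal Levi subgroup of $\GSpin_{2(b+t)+1}$, and take $\eta=\lvert\det\rvert$ on the factor $\GL_t$. These groups have connected centres, so genericity does not depend on the generic character. For irreducible representations $\sigma$ of $\GSp_4(F)$ and $\tau$ of $\GL_t(F)$, put $\mu(s,\sigma\times\tau,\psi)=\mu(s,\sigma\boxtimes\tau,\psi)$.

When $\sigma$ is generic or non-supercuspidal, $\gamma(s,\sigma\times\tau,\psi)$ and $L(s,\sigma\times\tau)$ are defined in three steps, which are the same in all characteristics (\cite[\S\S3, 7]{Sha90}, \cite[\S4]{GT11}, \cite[\S8]{Gan15}).
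\begin{enumerate}[(1)]
\item For generic representations $\sigma$ of $\GSpin_{2b+1}$, $b=1,2$, and $\tau$ of $\GL_t$,
\[\gamma(s,\sigma\times\tau,\psi)=C(s,\sigma^\vee\boxtimes\tau,\psi)\big/C(s,\omega_\sigma^{-1}\boxtimes\tau,\psi).\]
The denominator, taken for $b=0$, is the twisted symmetric square factor. For two generic representations of general linear groups, $\gamma$ is a single local coefficient, up to a sign determined by the central characters.
\item For a generic tempered pair, $L(s)^{-1}$ is the polynomial in $q^{-s}$ with constant term $1$ that has the same zeros as $\gamma(s)$, with multiplicity. For an essentially tempered pair one translates $s$.
\item In the remaining cases, write $\sigma$ and $\tau$ as quotients of standard modules. The factors are defined by multiplicativity. That is, they are products of factors of types (1) and (2), formed from the components of the inducing representations by taking contragredients and twisting by central characters. The rule depends only on the Levi subgroups.
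\end{enumerate}
In (3) the inducing representations can be taken essentially square integrable, and they are then generic. For the proper Levi subgroups this holds because they are products of general linear groups. For the non-supercuspidal discrete series of $\GSp_4$ it is known over $p$-adic fields \cite[Table A.1]{RS07}, and it follows over $F$ from Proposition \ref{Whittaker} and Corollary \ref{Casselman}.

\begin{proposition}\label{factors}
Let $t\le2$. For $n$ large and all irreducible $\sigma\in\fR(\GSp_4)$ and $\tau\in\fR(\GL_t)$, we have $\mu(s,\sigma\times\tau,\psi)=\mu(s,\sigma_n\times\tau_n,\psi_n)$. If $\sigma$ is generic or non-supercuspidal, then
\[\gamma(s,\sigma\times\tau,\psi)=\gamma(s,\sigma_n\times\tau_n,\psi_n),\qquad L(s,\sigma\times\tau)=L(s,\sigma_n\times\tau_n).\]
\end{proposition}

\begin{proof}
Only finitely many groups occur in the definitions. Theorem \ref{coefficients} and Lemma \ref{formal} give the equality of the Plancherel measures and of the factors in (1). Corollary \ref{Casselman} then gives it for the factors in (2). By Proposition \ref{induction} and Corollary \ref{Casselman}, the standard modules of $\sigma$ and $\tau$ transfer to those of $\sigma_n$ and $\tau_n$. With Lemma \ref{formal}, this settles (3).
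\end{proof}

\section{The local Langlands correspondence for $\GSp_4$ in characteristic $p>2$}\label{GSp4}

For a local field $E$, let $\Pi(E)$ be the set of classes of irreducible representations of $\GSp_4(E)$. Let $\Phi(E)$ be the set of conjugacy classes of admissible homomorphisms $\WD_E\to\GSp_4(\C)$. A subscript $m$ on these sets restricts to depth at most $m$. We call $\phi\in\Phi(E)$ \emph{discrete} if it factors through no proper Levi subgroup, and \emph{reducible} if it is reducible as a four-dimensional representation of $\WD_E$.

Consider the following conditions on a pair $(\sigma,\phi)\in\Pi(E)\times\Phi(E)$. In the last two, $\tau$ is an irreducible representation of $\GL_t(E)$ with $t\le2$.
\begin{enumerate}[(a)]
\item The similitude character $\Sim\phi$ corresponds to $\omega_\sigma$ under class field theory.
\item The representation $\sigma$ is essentially square integrable if and only if $\phi$ is discrete.
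\item If $\sigma$ is generic or non-supercuspidal, then
\[L(s,\sigma\times\tau)=L(s,\phi\otimes\phi_\tau),\qquad\gamma(s,\sigma\times\tau,\psi)=\gamma(s,\phi\otimes\phi_\tau,\psi).\]
\item If $\sigma$ is non-generic supercuspidal and $\tau$ is supercuspidal, then
\begin{align*}
\mu(s,\sigma\times\tau,\psi)={}&\gamma(s,\phi^\vee\otimes\phi_\tau,\psi)\,\gamma(-s,\phi\otimes\phi_\tau^\vee,\bar\psi)\\
&\cdot\gamma(2s,\Sym^2\phi_\tau\otimes(\Sim\phi)^{-1},\psi)\,\gamma(-2s,\Sym^2\phi_\tau^\vee\otimes\Sim\phi,\bar\psi).
\end{align*}
\end{enumerate}

\begin{theorem}[{\cite[Main Theorem]{GT11}}]\label{GT}
Let $E$ be a $p$-adic field. There is a surjection $\Pi(E)\to\Phi(E)$, $\sigma\mapsto\phi_\sigma$, whose fibres have at most two elements, such that $(\sigma,\phi_\sigma)$ satisfies {\rm(a)--(d)} for all $\tau$ and $\psi$. If $\sigma$ is not generic, then $\phi_\sigma$ is reducible.
\end{theorem}

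The last sentence comes from parts (ii) and (vii) of the cited theorem: the packet of an irreducible parameter has one element, and that element is generic.

\subsection{Depth preservation}
This is the only step in which $p$ must be odd.

\begin{proposition}\label{depth}
If $E$ is a $p$-adic field with $p>2$, then $\depth\phi_\sigma=\depth\sigma$ for all $\sigma\in\Pi(E)$.
\end{proposition}

\begin{proof}
We recall the construction of $\phi_\sigma$ in \cite[\S7]{GT11}. The similitude theta correspondence pairs $\sigma$ with an irreducible representation $\Sigma$ of a group $\GO(V)$, and both have the same central character $\omega$. Here $V$ has trivial discriminant and dimension $4$ or $6$. The group $\GSO(V)$ is the quotient by a central $\bG_m$ of
\[H=\GL_2\times\GL_2,\qquad D^\times\times D^\times\qquad\text{or}\qquad\GL_4\times\GL_1,\]
where $D$ is the quaternion division algebra. In the first two cases, an irreducible summand of $\Sigma|_H$ is $\tau_1\boxtimes\tau_2$ with $\omega_{\tau_1}=\omega_{\tau_2}=\omega$, and $\phi_\sigma=\phi_{\tau_1}\oplus\phi_{\tau_2}$. In the third it is $\tau\boxtimes\omega$ with $\omega_\tau=\omega^2$, and $\phi_\sigma$ is $\phi_\tau$ with similitude character $\omega$. The LLC for inner forms of general linear groups preserves depth, so $\depth\phi_\sigma=\depth\Sigma|_H$ in every case.

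Consider a central isogeny of $2$-power degree between groups that split over an unramified extension. It is bijective on the Moy--Prasad subgroups $G_{x,d+}$, $d\ge0$. Indeed, over that extension both subgroups are products of the same root subgroups and a group $X_*(T)\otimes(1+\calp^j)$ with $j\ge1$, and squaring is bijective on $1+\calp^j$; one then takes Galois invariants. We apply this to
\[\bG_m\times\Sp_4\to\GSp_4,\qquad Z(H)\times H^{\rm der}\to H,\qquad H^{\rm der}\to\SO(V),\]
and obtain
\[\depth\sigma=\max\{\depth\omega,\ \depth\sigma|_{\Sp_4}\},\qquad
\depth\Sigma|_H=\max\{\depth\omega,\ \depth\Sigma|_{\SO(V)}\}.\]

The restriction $\sigma|_{\Sp_4}$ is a finite sum of conjugate irreducible representations, so its summands all have the same depth. The same holds for $\Sigma|_{{\rm O}(V)}$. Some summand of the first is paired with some summand of the second by the theta correspondence for isometry groups \cite[Lemma 2.2]{GT11}. For odd $p$, representations paired in this way have equal depth, by Pan's theorem \cite[\S12]{Pan02}. (The choice of splittings does not matter, because the characters of $\Sp_4(E)$ and ${\rm O}(V)$ have order at most $2$.) The two maxima are therefore equal.
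\end{proof}

\subsection{A characterization by twists of bounded depth}

\begin{lemma}\label{unique}
Let $\sigma\in\Pi(F)$, $\phi\in\Phi(F)_m$ and $\phi'\in\Phi(F)$. Assume that $\phi$ is reducible if $\sigma$ is not generic. Suppose that $(\sigma,\phi)$ and $(\sigma,\phi')$ both satisfy {\rm(a)} and {\rm(b)}, satisfy {\rm(c)} for $\depth\tau\le4m+3$, and satisfy {\rm(d)} for $\depth\tau\le m$. Then $\phi=\phi'$.
\end{lemma}

\begin{proof}
By (a), $\phi$ and $\phi'$ have the same similitude character $\omega$. It is then enough to show that they are isomorphic as representations. Indeed, suppose $\phi'=g\phi g^{-1}$ with $g\in\GL_4(\C)$, and let $*$ be the symplectic adjoint. Then $g^*g$ commutes with $\phi$. If $h$ is a square root of $g^*g$ that is a polynomial in $g^*g$, then $gh^{-1}$ is symplectic and conjugates $\phi$ to $\phi'$. Note also that neither parameter has an irreducible summand of dimension $3$, since the radical of the form on such a summand would be an invariant line.

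\smallskip\noindent\textbf{Case 1:} \emph{$\sigma$ is generic or non-supercuspidal.}
By (c), $\phi$ and $\phi'$ have the same $L$- and $\gamma$-factors after twisting by any representation of $\WD_F$ of dimension at most $2$ and depth at most $4m+3$. Since $\phi^\vee\cong\phi\otimes\omega^{-1}$, and likewise for $\phi'$, they have the same $\epsilon$-factor and hence the same conductor. By \eqref{conductor} this conductor is at most $4(m+1)$, and therefore $\depth\phi'\le4m+3$.

Call $\xi\abs^{(k-1)/2}$ the \emph{top} of the irreducible representation $\xi\otimes S_k$. An irreducible representation has the same $L$-factor as its top, and is determined by its top and its dimension. For an irreducible representation $\xi$ of $W_F$, the order of the pole of $L(s,\phi\otimes\xi^\vee)$ at $s=0$ is the number of summands of $\phi$ with top $\xi$. So $\phi$ and $\phi'$ have the same tops of dimension at most $2$, with multiplicity. Moreover, the rule $S_k\otimes S_2=S_{k+1}\oplus S_{k-1}$, with $S_0=0$, gives
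\[\frac{L(s+\frac12,\phi)\,L(s-\frac12,\phi)}{L(s,\phi\otimes S_2)}=L\big(s-\tfrac12,\phi^{\SL_2(\C)}\big).\]
Applying this to twists by characters, we see that $\phi$ and $\phi'$ have the same one-dimensional summands. Remove these, and call the remainders $\phi_0$ and $\phi_0'$. They have equal dimension and the same tops of dimension at most $2$, and their summands have dimension $2$ or $4$. We may assume that they are non-zero.

If they have no top of dimension at most $2$, then $\phi$ and $\phi'$ are irreducible representations of $W_F$ with determinant $\omega^2$, and Lemma \ref{converse} applies. Otherwise all their tops have dimension at most $2$, so $\phi_0$ and $\phi_0'$ have the same number $j$ of summands. Every summand has dimension $(\dim\phi_0)/j$, and the tops agree. Hence $\phi_0\cong\phi_0'$.

\smallskip\noindent\textbf{Case 2:} \emph{$\sigma$ is non-generic supercuspidal.}
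The symmetric square factors in (d) depend on the parameter only through $\omega$. So the function
\begin{equation}\label{product}
\gamma(s,\phi^\vee\otimes\xi,\psi)\,\gamma(-s,\phi\otimes\xi^\vee,\bar\psi)
\end{equation}
is the same for $\phi$ and $\phi'$, for every irreducible representation $\xi$ of $W_F$ of dimension at most $2$ and depth at most $m$. Twisting both parameters by a real power of $\abs$ only translates $s$, so we may assume that $\omega$ is unitary. By (b) both parameters are discrete, so no irreducible summand $\xi\otimes S_k$ is isotropic. Thus $\xi\cong\xi^\vee\otimes\omega$, and $\xi$ is unitary.

For unitary $\xi$, the real zeros and poles of \eqref{product} therefore come only from the summands of the form $\xi\otimes S_k$. Each such summand contributes the divisor
\[\Big[\tfrac{k-1}2\Big]+\Big[-\tfrac{k-1}2\Big]-\Big[\tfrac{k+1}2\Big]-\Big[-\tfrac{k+1}2\Big].\]
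These divisors are linearly independent, because their largest points are distinct. So \eqref{product} determines the multiplicity of $\xi\otimes S_k$ for every $k$. Since $\phi$ is reducible, all its summands have dimension at most $2$, and they have depth at most $m$. Hence $\phi'$ contains $\phi$, and the two are isomorphic.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $F$ be a local field of characteristic $p>2$.
\begin{enumerate}[\rm(i)]
\item There is a depth-preserving surjection $\cL:\Pi(F)\to\Phi(F)$, whose fibres have at most two elements, such that $(\sigma,\cL(\sigma))$ satisfies {\rm(a)--(d)} for all $\sigma$, $\tau$ and $\psi$.
\item Let $m\ge1$ and $\sigma\in\Pi(F)_m$, and fix $\psi$. Then $\cL(\sigma)$ is the only $\phi\in\Phi(F)$ such that $(\sigma,\phi)$ satisfies {\rm(a)} and {\rm(b)}, satisfies {\rm(c)} for $\depth\tau\le4m+3$, and satisfies {\rm(d)} for $\depth\tau\le m$.
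\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\psi$ and an integer $h\ge1$. Take $r=2h+2$, and take $n>h$ large. By Lemma \ref{formal}, Proposition \ref{depth} and Theorem \ref{Deligne}, the rule
\[\cL_{h,n}(\sigma)_n=\phi_{\sigma_n}\]
defines a depth-preserving map $\cL_{h,n}:\Pi(F)_h\to\Phi(F)_h$, as in \eqref{square}. By Theorem \ref{GT} it is surjective, and its fibres have at most two elements.

Transfer preserves central characters, genericity, supercuspidality and essential square integrability (Lemma \ref{formal}, Proposition \ref{Whittaker}, Corollary \ref{Casselman}). The map $\phi\mapsto\phi_n$ does not change the image of a parameter. So $\cL_{h,n}$ satisfies (a) and (b), and it sends non-generic representations to reducible parameters. Now let $\depth\tau\le h$. In passing from $F$ to $F_n$, the left sides of (c) and (d) are unchanged by Proposition \ref{factors}. The right sides are unchanged by Proposition \ref{GL2close} and Theorem \ref{Deligne}. By Theorem \ref{GT}, conditions (c) and (d) therefore hold for these $\tau$.

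Let $\sigma\in\Pi(F)_m$. By Lemma \ref{unique}, $\cL_{h,n}(\sigma)$ takes the same value for all $h\ge4m+3$ and all $n$ that are large enough for $h$. Call this value $\cL(\sigma)$. Both $\cL$ and $\cL_{h,n}$ preserve depth, and they agree on $\Pi(F)_m$, so they have the same fibres over $\Phi(F)_m$. Thus $\cL$ is surjective, and its fibres have at most two elements. Since $h$ is arbitrary, (c) and (d) hold for every $\tau$. They hold for every $\psi$, because the maps $\cL_{h,n}$ do not depend on $\psi$; only the lower bound on $n$ does. This proves (i), and (ii) is Lemma \ref{unique}.
\end{proof}

Since $4m+3\le32m+32$, we obtain in particular the two statements of \cite[\S9.3]{Gan15}.

\begin{corollary}
For each $m\ge1$ there is exactly one finite-to-one surjection $\Pi(F)_m\to\Phi(F)_m$ that satisfies {\rm(a)} and {\rm(b)}, satisfies {\rm(c)} for $\depth\tau\le32m+32$, and satisfies {\rm(d)} for $\depth\tau\le m$. It is the restriction of $\cL$. Moreover, $\cL$ is the only map $\Pi(F)\to\Phi(F)$ that satisfies these four conditions on $\Pi(F)_m$ for every $m$.
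\end{corollary}

\end{document}
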